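\documentclass[twoside]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Filled and empty hollow cones for top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hollow cone sieve is extended from the hard decay products of a boosted top to the soft radiation between them. Against a vector boson accompanied by a $b$ quark, we show that the best tagger built on three prong momenta has a mistag rate $\epsilon_b\asymp\epsilon_s^{3/2}$ at small efficiency $\epsilon_s$. Requiring radiation in each of several rings gives $\epsilon_b\le C\epsilon_s^{2-\eta}$ for any $\eta>0$, to all orders at single-logarithmic accuracy and large $N_c$. Against the QCD splitting $b\to bq\bar q$, we obtain the gain from an empty cone in closed form at full color. This gain is unbounded, so the floor proposed for that background does not hold. All results are analytic and concern large boosts. No simulation is used.
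\end{abstract}

\maketitle

\section{Introduction}

Energetic top quarks probe the Higgs sector and signal many of the heavy states sought at the Large Hadron Collider. A boosted hadronic top forms one fat jet with three prongs. The classic taggers locate these prongs and test their masses \cite{Kaplan,Plehn}, and later ones adapt the jet size to the boost \cite{HOTVR}. Barger and Huang \cite{BH} compare two cone sizes and keep an event if jets remain in the hollow cone between them. Their simulated selection retains 4.05 pb of $t\bar t$ and 0.95 pb of background. All of this background contains a $W$ or $Z$, which we call $V$.

The best simulated performance now comes from neural networks \cite{ParT}, and the ultimate limit of tagging is under study \cite{Geuskens}. Analytic work on prong taggers is found in Ref.~\cite{DGRS}. The most complete analytic treatment of the optimal tagger known to us is that of Larkoski \cite{Larkoski}. He constructs the likelihood ratio between $t\to bq\bar q'$ and $b\to bq\bar q$ at leading order and with one soft gluon. He finds that radiation adds only limited power, and argues for a floor on the mistag rate set by $b$ tagging and leading-order kinematics.

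The signal in Ref.~\cite{Larkoski} radiates as though the $b$ and $W$ were produced directly, which makes it identical in this respect to a $V+b$ background. Gluons with energy above the top width, however, resolve the top itself \cite{KOS,DKOS}. The resulting pattern enters shower deconstruction \cite{SS}. Maltoni, Selvaggi and Thaler \cite{MST} proposed to expose its dead cone by selecting a wide-angle $b$, and we borrow that selection. Color flow has also been used through pull \cite{Pull}, jet vetoes \cite{Sung}, and the likelihood for $H\to b\bar b$ \cite{LarkoskiH}.

We combine the known top radiation pattern with the hollow cone and obtain four results:
\begin{itemize}
\item the optimal small-efficiency scaling of three-prong taggers;
\item a sieve with a better exponent against $V+b$, which is our main result;
\item an all-order formula that removes the floor against QCD;
\item the sharp value of that floor when only one gluon is observed.
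\end{itemize}

\section{Search strategy}

We work at $p_T\gg m_t$, with unpolarized tops in the narrow-width approximation. Particles are located by $x=(\Delta\eta+i\Delta\phi)\,p_T/m_t$, measured from the total momentum of the three prongs. The rest of the event acts as one color source $\bar n$ at $x=\infty$. With $r=m_W^2/m_t^2$, the momentum fractions obey
\begin{equation}
\sum_i z_i=1,\qquad \sum_i z_ix_i=0,\qquad \sum_i z_i|x_i|^2=1,\qquad z_qz_{\bar q}|x_q-x_{\bar q}|^2=r .
\label{kin}
\end{equation}
Define $X=|x_b|$ and $u=1/(1+X^2)$, so that $z_b=(1-r)u$. In the top rest frame $u=\sin^2(\theta_{b\bar n}/2)$, so $u$ is uniform on $[0,1]$ for the signal.

A soft gluon has a position $k$ in this plane and an energy $\omega$ in the rest frame of the prongs. We use gluons with $\omega_0<\omega<\omega_1$. Here $\omega_0$ is well above the widths, and $\omega_1$ is a fixed fraction of $m_t$, well below the size of the mass windows. Single-logarithmic accuracy means $\alpha_s\to0$ at fixed kinematics and fixed
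\begin{equation}
\tau=\frac{2C_F}{\pi}\int_{\omega_0}^{\omega_1}\frac{d\omega}{\omega}\,\alpha_s(\omega).
\end{equation}
A color dipole $(i,j)$ emits at the eikonal rate
\begin{equation}
dN=d\tau\,\frac{d^2k}{2\pi}\,|J_i-J_j|^2,\qquad
J_i=\frac1{k-x_i},\qquad J_{\bar n}=0,\qquad J_t=\frac{k^*}{1+|k|^2}.
\label{rate}
\end{equation}
Top production, top decay and $W$ decay radiate independently \cite{DKOS,BBF}, through the dipoles $(\bar n,t)$, $(t,b)$ and $(q,\bar q)$. The $V+b$ background has the dipoles $(\bar n,b)$ and $(q,\bar q)$. The two patterns are
\begin{equation}
S=|J_t|^2+|J_t-J_b|^2+|J_q-J_{\bar q}|^2,\qquad B_V=|J_b|^2+|J_q-J_{\bar q}|^2 .
\end{equation}
The azimuthal mean of $kJ_b$ is 0 for $|k|<X$ and 1 for $|k|>X$. With $s=|k|^2$, this gives the angular-ordering identity
\begin{equation}
\langle S-B_V\rangle=\frac{2}{(1+s)^2}\times
\begin{cases} s, & s<X^2,\\ -1, & s>X^2.\end{cases}
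\label{hollow}
\end{equation}
The excess radiation of a top thus occupies a hollow cone. Its inner wall is the dead cone and its outer wall passes through the $b$ quark.

The sieve has the following steps.

\noindent 1) In a fat jet of radius $R$, find three prongs, exactly one of them $b$-tagged. Impose the top mass window on all three and the $W$ window on the untagged pair.

\noindent 2) Reject the jet if it has a further subjet with $\omega>\omega_1$. Compute the positions $x_i$.

\noindent 3) \emph{Filled sieve, against $V$+jets.} Require $|x_q|,|x_{\bar q}|\le1$ and $u<u_0$. For a chosen integer $\ell\ge1$, take $u_0$ small enough that $X\ge2^{\ell+1}$. Draw the rings
\begin{equation}
\rho_j<|k|<2\rho_j,\qquad \rho_j=X^{j/(\ell+1)},\qquad j=1,\dots,\ell .
\end{equation}
Keep the jet if \emph{every} ring contains radiation above $\omega_0$.

\noindent 4) \emph{Empty sieve, against QCD, in place of step 3.} Remove a disc of small radius $\delta$ around each prong. Keep the jet if the remainder has no radiation above $\omega_0$.

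\section{Signal and Background}

The efficiencies $\epsilon_s$ and $\epsilon_b$ are normalized to jets that pass step 1. We treat $m_Z$ and $m_W$ as unresolved, as in Ref.~\cite{BH}, and average over $q\leftrightarrow\bar q$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\medskip
\noindent\textbf{Result 1 (three-prong taggers).} \emph{Against either collinear background, $b\to bV\to bq\bar q$ or $b\to bg^*\to bq\bar q$, the smallest mistag rate attainable from the prong momenta is $\epsilon_b\asymp\epsilon_s^{3/2}$ as $\epsilon_s\to0$.}

\smallskip
\noindent\emph{Proof.} Set $m_t=1$, $z=z_b$ and $D=1-r-z=(1-r)(1-u)$. Phase space is $du\,d\Omega_{\hat q}$, where $\hat q$ is the quark direction in the rest frame of the pair. The signal density is proportional to $r(1-r)+2s_{bq}s_{b\bar q}$ \cite{Larkoski}, so it is $\asymp1$. Both backgrounds proceed through a conserved vector current. Their density is proportional to the triple-collinear function \cite{CG}
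\begin{equation}
P=-\frac{T^2}{r}+\frac{4z+(z_q-z_{\bar q})^2}{1-z}+D,\qquad
T=\frac{z_q(r+2s_{b\bar q})-z_{\bar q}(r+2s_{bq})}{1-z}.
\end{equation}
In the pair frame, take axis 3 opposite to $\bar n$ and put the $b$ in the 1--3 plane. Then
\begin{equation}
z_q-z_{\bar q}=(1-z)\hat q_3,\qquad s_{b\bar q}-s_{bq}=(1-r)\,\hat b\cdot\hat q,\qquad
\frac{1+\hat b_3}{2}=\frac{rz}{(1-r)(1-z)} .
\end{equation}
These give $T=[\,r(1+z)\hat q_3+2\sqrt{rzD}\,\hat q_1]/(1-z)$. Substituting and using $|\hat q|=1$, we find
\begin{equation}
P=D+\frac{4z}{1-z}\,\hat q_2^2+\frac{\big(2\sqrt{rz}\,\hat q_1-(1+z)\sqrt D\,\hat q_3\big)^2}{(1-z)^2}.
\label{P}
\end{equation}
So $P$ is bounded, and it vanishes only at $u=1$, $\hat q_1=\hat q_2=0$. Near this zero $P\asymp(1-u)+\hat q_1^2+\hat q_2^2$. The set $P<h$ therefore has volume $\asymp h^2$, and selecting it gives $\epsilon_s\asymp h^2$ and $\epsilon_b\asymp h^3$. Conversely, for a small enough constant $c$, at least half of the signal kept by any selection has $P\ge c\sqrt{\epsilon_s}$. Hence $\epsilon_b\ge c'\epsilon_s^{3/2}$. $\square$

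\smallskip
This benchmark covers every cut on the three hard prongs of a jet, including the cone comparison of Ref.~\cite{BH} and the exact leading-order likelihood of Ref.~\cite{Larkoski}. The soft-gluon term of that likelihood cannot improve it against $V+b$, because the signal pattern used there is $B_V$.

To treat the filled sieve we use the standard result that single logarithms at large $N_c$, non-global ones included, are generated by a dipole cascade \cite{DS,BMS,BBF}. Each dipole $(i,j)$ splits independently into $(i,k)$ and $(k,j)$ at the rate (\ref{rate}). An initial dipole thus grows into a chain of gluons joining its two ends. We impose a collinear cutoff, and our bounds are uniform as it is removed.

\medskip
\noindent\textbf{Result 2 (filled sieve).} \emph{Fix $\tau>0$, $\ell\ge1$ and $1\le p<2$, and take any prong momenta allowed in step 3. Consider any background in which the untagged prongs come from a color singlet and the other colored partons form $M$ dipoles with all ends at $|x|\ge X$. The probabilities of filling all rings satisfy}
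\begin{equation}
\mathcal P_t\ge\big(1-e^{-0.8\tau}\big)^{\ell},\qquad
\mathcal P_V\le M(\ell+1)\,8^p\,e^{2c_p\tau}\,X^{-p\ell/(\ell+1)},
\label{main}
\end{equation}
\emph{where $c_p$ is finite and depends only on $p$. Against $b\to bV$ it follows that}
\begin{equation}
\epsilon_b\le C\,\epsilon_s^{\,1+\frac p2\frac{\ell}{\ell+1}},
\label{roc}
\end{equation}
\emph{with $C$ independent of $u_0$. The exponent can exceed $3/2$ with two rings, and it tends to 2 as $\ell\to\infty$ and $p\to2$.}

\smallskip
\noindent\emph{Proof.} We first bound how far a small dipole can radiate. Let $L$ be the total length of the chain started by $(q,\bar q)$. Initially $L\le2$. An emission from a link of length $d$ increases $L$ by $\Delta=|k-x_i|+|k-x_j|-d\ge0$. By scaling,
\begin{equation}
\int\frac{d^2k}{2\pi}|J_i-J_j|^2\Delta^a=I_a\,d^{\,a},\qquad
I_a=\int\frac{d^2k}{2\pi}\,\frac{(|k|+|k-1|-1)^a}{|k|^2\,|k-1|^2}.
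\end{equation}
The numerator is at most $(2\min\{|k|,|k-1|\})^a$, so $I_a$ is finite for $0<a<2$.

For $1\le p\le2$ we have $(L+\Delta)^p\le L^p+pL^{p-1}\Delta+\Delta^p$. Summing over links, the mean rate of increase of $L^p$ is at most
\begin{equation}
\sum_{\rm links}\big(pI_1L^{p-1}d+I_p\,d^{\,p}\big)\le c_pL^p,\qquad c_p=pI_1+I_p .
\end{equation}
A collinear cutoff only lowers this rate. Thus $e^{-c_p\tau}L^p$ is a nonnegative supermartingale, and the mean of $L^p$ is at most $2^pe^{c_p\tau}$.

A chain that contains a gluon at $|k|\ge\rho$ has $L\ge2(\rho-1)$, and this is at least $\rho$ when $\rho\ge2$. Markov's inequality gives
\begin{equation}
{\rm Prob}(\text{the inner chain reaches }|k|\ge\rho)\le e^{c_p\tau}(2/\rho)^p .
\label{inner}
\end{equation}
The bound is trivial for $\rho<2$. For massless dipoles the rate (\ref{rate}) is invariant under the inversion $x\to X/x$, which takes the ends of each outer dipole into the unit disc. Therefore
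\begin{equation}
{\rm Prob}(\text{some outer chain reaches }|k|\le\rho)\le M\,e^{c_p\tau}(2\rho/X)^p .
\label{outer}
\end{equation}

Now suppose that the background fills every ring, and set $\rho_0=1$ and $\rho_{\ell+1}=X$. Let $j$ be the outermost ring containing a gluon of the inner chain, with $j=0$ if there is none. If $j\ge1$, the inner chain reaches $\rho_j$. If $j<\ell$, an outer chain must fill ring $j+1$, so it reaches $2\rho_{j+1}$. The inner and outer chains are independent, so
\begin{equation}
\mathcal P_V\le\sum_{j=0}^{\ell}M\,e^{2c_p\tau}\Big(\frac2{\rho_j}\Big)^p\Big(\frac{4\rho_{j+1}}X\Big)^p .
\end{equation}
The unneeded factors at $j=0$ and $j=\ell$ exceed one and do no harm. Since $\rho_{j+1}/\rho_j=X^{1/(\ell+1)}$, this is the second bound in (\ref{main}).

The signal has two chains that start at $t$ and end outside all rings, one at $\bar n$ and one at $b$. While a ring is empty, each chain has a link across it. The inner end of this link is $t$ or a gluon inside the ring. Its current contains the harmonic $e^{-i\arg k}$ with coefficient at least $|k|/(1+|k|^2)$. The current of the outer end is holomorphic in the disc bounded by the ring, so it has no such harmonic. By Parseval's identity, for $|k|\ge2$,
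\begin{equation}
\langle|J_i-J_j|^2\rangle\ge\frac{|k|^2}{(1+|k|^2)^2}\ge\frac{16}{25\,|k|^2}.
\end{equation}
Each chain therefore fills the ring at a rate of at least $\frac{16}{25}\ln2=0.44\ldots$, which stays above $0.4$ for a small enough cutoff.

Every empty ring is thus being filled at a rate of at least $0.8$, whatever the earlier history. Let $E(\tau')$ count the empty rings at an intermediate time $\tau'$, and let $f=1-e^{-0.8(\tau-\tau')}$. The drift of $f^{E}$ is at least $Ef^{E-1}[\,df/d\tau'+0.8(1-f)]=0$. Comparing its mean at $\tau'=0$ and $\tau'=\tau$ gives the first bound in (\ref{main}).

Finally, as $u\to0$, Eq.~(\ref{kin}) turns the cut $|x_q|,|x_{\bar q}|\le1$ into $r/(1+r)\le z_q\le1/(1+r)$. This keeps a fixed fraction of the signal, so $\epsilon_s\ge c\,u_0$. For $b\to bV$ we have $M=1$, a bounded density (\ref{P}), and $X^{-2}\le2u$. Hence $\epsilon_b\le C'\int_0^{u_0}du\,u^{p\ell/(2\ell+2)}$, which gives (\ref{roc}). $\square$

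\smallskip
The bound (\ref{main}) does not use the production matrix element. It applies to $Wb\bar b$, $Zb\bar b$, $Wjj$ and $Zjj$ alike, whenever the boson supplies the untagged prongs and the other partons lie outside $X$. For a leptonic $W$ there is no inner chain, and the single ring $2<|k|<4$ already gives $\mathcal P_V\le Me^{c_p\tau}(8/X)^p$.

The constants in (\ref{main}) are crude. The size of the effect at moderate $X$ can be seen at first order in $\tau$, where no large-$N_c$ limit is needed. Take a ring $s_1<|k|^2<s_2$ that lies outside the $V$ prongs and inside the $b$. Expanding the currents in azimuthal harmonics and using (\ref{hollow}), the mean numbers of gluons in it are
\begin{align}
\frac{N_V}{\tau}&=\frac12\ln\frac{X^2-s_1}{X^2-s_2}+F(s_1)-F(s_2),\qquad
F(s)=\frac12\ln\Big[1+\frac{s\,|x_q-x_{\bar q}|^2}{(s-|x_q|^2)(s-|x_{\bar q}|^2)}\Big],\nonumber\\
\frac{N_t}{\tau}&=\frac{N_V}{\tau}+\ln\frac{1+s_2}{1+s_1}+\frac1{1+s_2}-\frac1{1+s_1}.
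\label{N}
\end{align}
Table~\ref{tab} evaluates these for symmetric decays, meaning $z_q=z_{\bar q}$ and $|x_b-x_q|=|x_b-x_{\bar q}|$. For such decays
\begin{equation}
|x_q-x_{\bar q}|^2=\frac{4r}{(1-z_b)^2},\qquad |x_b-x_q|^2=\frac1{u(1-z_b)},\qquad |x_q|^2=\frac{1-z_bX^2}{1-z_b}.
\label{sym}
\end{equation}
At $p_T=1$ TeV, the middle row has the $b$ at $\Delta R=0.86$ and the ring at $0.26<\Delta R<0.52$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
\hline\hline
$X$ & fraction of tops beyond $X$ & ring in $|k|$ & $N_t/\tau$ & $N_V/\tau$ & $N_V/N_t$ & $K^{1/\tau}$\\
\hline
3 & 0.10 & 1 to 2 & 1.30 & 0.69 & 0.53 & 0.26\\
5 & 0.038 & 1.5 to 3 & 1.25 & 0.33 & 0.27 & 0.22\\
10 & 0.0099 & 2 to 4 & 1.23 & 0.15 & 0.12 & 0.18\\
\hline
\end{tabular}
\caption{Values of the closed forms (\ref{N}) and (\ref{Ksym}) for symmetric decays with $r=0.217$. The last column refers to the empty sieve against QCD.}
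\label{tab}
\end{table}

We turn to the QCD background $b\to bq\bar q$, whose pair is a color octet. Here we keep $N_c=3$. In the (singlet, octet) basis of the pair, the color operators $w_{ij}=-\mathbf T_i\cdot\mathbf T_j/C_F$ are the standard ones \cite{KOdS}:
\begin{equation}
w_{q\bar q}=w_{b\bar n}=\begin{pmatrix}1&0\\0&-\frac18\end{pmatrix},\quad
w_{b\bar q}=w_{q\bar n}=\begin{pmatrix}0&\frac{\sqrt2}4\\ \frac{\sqrt2}4&\frac78\end{pmatrix},\quad
w_{bq}=w_{\bar q\bar n}=\begin{pmatrix}0&-\frac{\sqrt2}4\\ -\frac{\sqrt2}4&\frac14\end{pmatrix}.
\label{w}
\end{equation}

\medskip
\noindent\textbf{Result 3 (empty sieve).} \emph{Let $\lambda_1=\ln|(x_b-x_{\bar q})/(x_q-x_{\bar q})|^2$ and $\lambda_2=\ln|(x_b-x_q)/(x_q-x_{\bar q})|^2$. At single-logarithmic accuracy, for $\delta\to0$ and $\hat R=Rp_T/m_t\to\infty$, the empty sieve multiplies the leading-order ratio of background to signal by}
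\begin{equation}
K=\frac{(eu)^{-\tau}}2\Big[e^{-\tau H}\Big(\cosh\tau\Omega-\frac H\Omega\sinh\tau\Omega\Big)+(\lambda_1\leftrightarrow\lambda_2)\Big],
\label{K}
\end{equation}
\emph{where $H=(7\lambda_1+2\lambda_2)/16$ and $\Omega^2=H^2+(\lambda_1-\lambda_2)^2/8$. For every $\tau>0$, the infimum of $K$ over phase space is zero.}

\smallskip
\noindent\emph{Derivation.} In the rest frame, the unvetoed region consists of four narrow cones, around $b$, $q$, $\bar q$ and $\bar n$. We use the known factorization for narrow cones \cite{BDKM,BNRS}: the probability of no radiation outside them, for a color state $|c\rangle$, is
\begin{equation}
U\,\langle c|e^{-\tau G}|c\rangle,\qquad G=\sum_{i<j}w_{ij}L_{ij},\qquad L_{ij}=\int_{\rm veto}\frac{d^2k}{2\pi}|J_i-J_j|^2 .
\end{equation}
The non-global factor $U$ is a product of one factor per cone, each depending only on $\tau$ and on the color representation in that cone. Signal and background have the same four triplet or antitriplet charges, so $U$ cancels in the ratio. Coulomb phases also drop out, because the three prongs are outgoing and their total color is fixed.

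For prongs $i,j$ the integrals are $L_{ij}=\ln(|x_i-x_j|^2/\delta^2)$ and $L_{i\bar n}=\ln(\hat R/\delta)$. With (\ref{w}),
\begin{equation}
G=G_0+\begin{pmatrix}0&\frac{\sqrt2}4(\lambda_1-\lambda_2)\\ \frac{\sqrt2}4(\lambda_1-\lambda_2)&2H\end{pmatrix},\qquad
G_0=\ln\frac{\hat R\,|x_q-x_{\bar q}|^2}{\delta^3}.
\end{equation}
The octet element of $e^{-\tau(G-G_0)}$ is the first term in the square bracket of (\ref{K}).

The three stages of the signal exponentiate separately, with total exponent $L_{\bar nt}+L_{tb}+L_{q\bar q}$. Note that $G_0=L_{b\bar n}+L_{q\bar q}$ is the integral of $B_V$. Integrating (\ref{hollow}) therefore gives the signal exponent $G_0+\ln(1+X^2)-1$. Taking the ratio and averaging over $q\leftrightarrow\bar q$ yields (\ref{K}).

For the symmetric decays (\ref{sym}), $\lambda_1=\lambda_2$ and the color states do not mix. Then
\begin{equation}
K^{1/\tau}=\frac1{eu}\Big(\frac{4ru}{1-(1-r)u}\Big)^{9/8},
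\label{Ksym}
\end{equation}
which vanishes like $u^{1/8}$ as $u\to0$. By continuity, $K$ falls below any positive number on an open set of kinematics. $\square$

\smallskip
The power $1/8$ equals $C_A/(2C_F)-1$. An octet radiates into the hollow cone slightly more than the two top dipoles do, an effect that is absent at large $N_c$. The channel $b\to bgg$ does not spoil the result. At fixed kinematics its two gluon prongs cost a further factor $\delta^{2\tau(C_A/C_F-1)}=\delta^{5\tau/2}$.

\medskip
\noindent\textbf{Result 4 (one gluon).} \emph{Let $B_Q$ be the one-gluon pattern of the QCD background. With the signal pattern of Ref.~\cite{Larkoski}, the ratio of background to signal patterns is at least $7/16$. With the resolved top,}
\begin{equation}
\inf\frac{B_Q}{S}=\kappa\equiv\frac{17-\sqrt{163}}{16}=0.2646\ldots
\end{equation}

\noindent\emph{Proof.} Put $\beta=J_q-J_{\bar q}$ and $g=J_q+J_{\bar q}-J_b$. The octet entries of (\ref{w}), averaged over $q\leftrightarrow\bar q$, give
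\begin{equation}
B_Q=\tfrac7{16}\big(|J_b|^2+|\beta|^2\big)+\tfrac9{16}|g|^2\ \ge\ \tfrac7{16}B_V .
\end{equation}
This is the first claim.

By (\ref{kin}), $J_t=\sum_i\xi_iJ_i$, where the weights $\xi_i=z_i|k-x_i|^2/(1+|k|^2)$ are nonnegative and sum to one. Since $S$ is convex in $J_t$, it is at most the largest of its values at $J_t=J_b$, $J_q$ and $J_{\bar q}$. The first of these is $B_V$. The other two are $\frac12|J_b|^2+|\beta|^2+\frac12|g\pm\beta|^2$.

The bound $B_Q\ge\kappa S$ therefore holds if $\kappa\le7/16$ and the matrix
\begin{equation}
\begin{pmatrix}\frac9{16}-\frac\kappa2&\mp\frac\kappa2\\ \mp\frac\kappa2&\frac7{16}-\frac{3\kappa}2\end{pmatrix}
\end{equation}
is positive semidefinite. The largest such $\kappa$ is the smaller root of $128\kappa^2-272\kappa+63=0$, which is the stated value. With the upper sign, the null vector has $g/\beta=\kappa/(\frac98-\kappa)\simeq0.31$.

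To approach equality, take $X\gg|x_{\bar q}|\gg1$ and $k=y\,x_{\bar q}$ with $0<y<1$. Then $x_q\to0$, $J_t/J_q\to1$, $J_b/\beta\to0$ and $g/\beta\to1-2y$. The choice $y\simeq0.35$ matches the null vector. $\square$

\section{Outlook}

Against $V+b$, the filled sieve reaches $\epsilon_b\le C\epsilon_s^{2-\eta}$, whereas prong counting and the likelihood of Ref.~\cite{Larkoski} can do no better than $\epsilon_s^{3/2}$. Against QCD, the one-gluon floor drops from $7/16$ to $0.265$, and the all-order gain of the empty sieve has no floor at all.

These are perturbative statements, and the largest gains occur at small efficiency. In a real event $X$ is limited by $Rp_T/m_t$ and by the need for a perturbative gluon transverse momentum, about $2\omega_0/|k|$. Corrections to the eikonal approximation and the underlying event will eventually fill the rings of the background. The two sieves also address different backgrounds: the filled sieve is not designed to suppress QCD, and the empty one favors $V+b$ at small $u$.

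We have not extended the low-$p_T$ reach of Ref.~\cite{BH}. Nor do we claim to outperform trained networks, which may already learn part of this information. Locating the efficiency at which the filled sieve overtakes the three-prong optimum requires a simulation.

The proof of Result 2 uses only that a narrow colored particle travels before it decays. The same rings can therefore be used to separate a narrow vector-like quark decaying to $Wb$, $Zb$ or $Hb$ from the continuum with the same final state.

\end{document}
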